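\documentclass{llncs}
\usepackage{amsmath,amssymb,enumitem,tikz}

\newcommand{\Pq}[1]{\mathbf{P}_{#1}}
\newcommand{\U}[1]{\mathbin{\mathbf{U}^{\le #1}}}
\newcommand{\W}[1]{\mathbin{\mathbf{W}^{\le #1}}}
\newcommand{\UU}{\mathbin{\mathbf{U}}}
\newcommand{\F}[1]{\mathbf{F}^{\le #1}}
\newcommand{\G}[1]{\mathbf{G}^{\le #1}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nm}[1]{\mathit{#1}}
\newcommand{\ri}{\operatorname{ri}}
\newenvironment{sketch}{\par\smallskip\noindent\emph{Proof sketch.} }{\qed\par\smallskip}
\newenvironment{fullproof}[1]{\par\medskip\noindent\textbf{Proof of #1.} }{\qed\par}

\begin{document}
\title{The Satisfiability Problem for Time-Bounded Continuous Stochastic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We show that satisfiability is undecidable for time-bounded continuous
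stochastic logic (CSL), whether models are countable, finite, or finite with
rational rates. A single until-operator with a nested invariant suffices, even
when all inequalities are strict. If nesting is confined to the goals of
until-operators, then satisfiable formulae have finite models and
satisfiability is decidable in exponential space.
\end{abstract}

\section{Introduction}

Continuous-time Markov chains (CTMCs) are a standard model of performance and
dependability, and continuous stochastic logic (CSL) \cite{ASSB,BHHK} is the
standard branching-time logic for them. Aziz, Sanwal, Singhal and Brayton
introduced it in 1996 with time-bounded operators and proved that model checking
is decidable on finite chains with rational rates. A typical formula is
$\Pq{>0.9}\bigl(\nm{up}\U{5}\Pq{\ge 0.99}(\G{10}\neg\nm{fail})\bigr)$. It demands,
with probability above $0.9$, that the system stays up until it reaches, within
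five time units, a state that is very unlikely to fail during the next ten. We
call the left argument of an until-operator its \emph{invariant} and the right
argument its \emph{goal}.

This paper is about the \emph{satisfiability problem}: given a time-bounded
formula, is there a CTMC in which it holds? Any procedure that checks CSL
specifications for consistency, or builds models from them, has to answer this
question. To our knowledge its decidability has not been settled. We consider
countable chains, finite chains, and the finite rational chains of \cite{ASSB}.

The closest results concern the discrete-time logic PCTL \cite{HJ}, and they
point in opposite directions. On the one hand, satisfiability is decidable when
all operators have step bounds \cite{CK16}. Time bounds also restore
decidability for linear-time metric logics \cite{ORW}. On the other hand, Chodil
and Ku\v{c}era proved that general and finite satisfiability of unbounded PCTL
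are undecidable \cite{ChK24,ChK25}. Their result carries over to CSL with
\emph{unbounded} operators, since these only see the jump chain. Their
reductions, however, encode counters by exact probabilities, which they fix by
equality constraints. This tool is unavailable for time-bounded formulae over
rational chains, where no probability equals a rational threshold in $(0,1)$
(Lemma~\ref{lem:trans}). We therefore need a simulation that tolerates an error
in every constraint.

\textbf{Our contribution} consists of the following results.
\begin{itemize}
\item Satisfiability of time-bounded CSL is undecidable over all three classes
of models, and $\Sigma^0_1$-complete over rational chains. Hence the logic has no
sound and complete effective axiomatization.
\item Undecidability holds at nesting depth two for formulae built only from
strict lower bounds on until. Satisfaction of such formulae survives small
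perturbations of the model. The proof also applies to PCTL and shows that
neither equalities nor almost-sure operators are needed for its undecidability.
\item Undecidability also holds with time-bounded future- and globally-operators
alone.
\item Satisfiability is in EXPSPACE, over all three classes, for \emph{flat}
formulae. These have propositional invariants and arbitrarily nested goals. Both
of our reductions use just one operator that is not flat.
\end{itemize}
The main text contains the constructions and outlines the arguments. Complete
proofs are in Appendix~\ref{app}.

\subsection{Further related work}

Satisfiability of \emph{qualitative} PCTL, with thresholds $0$ and $1$ only, is
decidable \cite{HS} and EXPTIME-complete \cite{BFKK}. For \emph{quantitative}
fragments with future- and globally-operators, decidability was obtained by
K\v{r}et\'insk\'y and Rotar \cite{KR} and by Chodil and Ku\v{c}era \cite{ChK21}.
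Our decision procedure uses two techniques from this line of work. From \cite{KR}
we take the collapse of a model to the first states that discharge an outstanding
subformula, and from \cite{BFKK} the use of Carath\'eodory's theorem to bound
branching. The new difficulty is to preserve exactly the effect of the time
spent in the deleted states. The word ``flat'' follows its use for linear-time
logic \cite{CC}.

Our \emph{reductions} start from the emptiness problem for probabilistic automata
\cite{CL,Rote}. This problem has been used to show undecidability of model
checking, e.g.\ in \cite{CF}, where the automaton is built into the given chain.
Here the formula has to impose it on an unknown chain. Storing numbers in the
probabilities of side events, and reading their average over the successors by a
two-step event, is an idea of \cite{ChK24}.

The Lindemann--Weierstrass theorem was first applied to CSL in \cite{ASSB}, for
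\emph{model checking}. Approximating delays by mixtures of Erlang laws is
classical \cite{Asm}.

\section{Preliminaries}

\subsection{Continuous-time Markov chains}

\begin{definition}[CTMC]
A \emph{CTMC} is a tuple $(S,P,E,s_0,L)$ with a countable set $S$ of states, a
stochastic \emph{jump matrix} $P$ on $S$, \emph{exit rates} $E:S\to(0,\infty)$,
an initial state $s_0$, and a labelling $L$ of states by sets of atomic
propositions. It is \emph{rational} if $S$ is finite and $P$ and $E$ take rational
values.
\end{definition}

A run is a sequence of states $X_0X_1\cdots$ drawn according to $P$, together with
entry times $0=T_0<T_1<\cdots$. Given the states, the differences $T_{i+1}-T_i$
are independent and exponentially distributed with rates $E(X_i)$. We write
$\pr_s$ for the law of runs from $s$. Self-loops are allowed, and $s$ is
\emph{absorbing} if $P(s,s)=1$. All results hold whether or not explosive chains
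are admitted, since every model we construct is finite. An \emph{Erlang law} is the
law of a sum of $j\ge1$ independent exponential variables of the same rate.

\subsection{Continuous Stochastic Logic}

\begin{definition}[CSL syntax and semantics]
Formulae are given by
\[
\Phi::=\alpha\mid\Phi\land\Phi\mid\Phi\lor\Phi\mid
\Pq{\rhd q}(\Phi\U{t}\Phi)\mid\Pq{\rhd q}(\Phi\W{t}\Phi),
\]
where $\alpha$ is propositional, ${\rhd}\in\{>,\ge\}$, $q\in[0,1]\cap\mathbb Q$
and $t\in\mathbb Q_{>0}\cup\{\infty\}$. A run satisfies $\phi\U{t}\psi$ if for
some $i$ we have $T_i\le t$, $X_i\models\psi$, and $X_j\models\phi$ for all
$j<i$. It satisfies $\phi\W{t}\psi$ if it satisfies $\phi\U{t}\psi$, or if
$X_i\models\phi$ whenever $T_i\le t$. Finally, $s\models\Pq{\rhd q}(\chi)$ if
$\pr_s(\chi)\rhd q$.
\end{definition}

Negation and upper bounds are expressible, because of the dualities
\[
\neg(\phi\U{t}\psi)\equiv\neg\psi\W{t}(\neg\phi\land\neg\psi),\qquad
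\neg(\phi\W{t}\psi)\equiv\neg\psi\U{t}(\neg\phi\land\neg\psi).
\]
Both operators are monotone in both arguments. As for $\mathbf U$, we call the
arguments of $\mathbf W$ its invariant and its goal. We put
$\F{t}\psi:=\nm{true}\U{t}\psi$ and $\G{t}\phi:=\phi\W{t}\nm{false}$, and omit the
bound $\infty$. A formula is \emph{time-bounded} if all its bounds are finite. If
all are infinite, it is a PCTL formula about the jump chain. The \emph{depth} of a
formula is the nesting depth of $\mathbf P$.

\begin{definition}[The satisfiability problems]
A CTMC is a \emph{model} of $\phi$ if $s_0\models\phi$. \emph{General},
\emph{finite} and \emph{rational satisfiability} ask whether a given formula has a
model, a finite model, and a rational model, respectively.
\end{definition}

\section{Results}

Figure~\ref{fig} gives an overview. We first explain the special role of rational
chains. We then prove the two undecidability results and finish with the
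decidable fragment.

\begin{figure}
\centering
\begin{tikzpicture}[every node/.style={align=center,font=\small}]
\node (all) at (0,2) {time-bounded CSL\\ undecidable; rat is $\Sigma^0_1$-complete};
\node (str) at (-4,0) {strict, Sec.~\ref{ss:strict}\\ gen $=$ fin $=$ rat\\ $\Sigma^0_1$-complete};
\node (fg) at (0,0) {$\mathbf F,\mathbf G$, Sec.~\ref{ss:fg}\\ gen, fin, rat\\ $\Sigma^0_1$-hard};
\node (flat) at (4,0) {flat, Sec.~\ref{ss:flat}\\ gen $=$ fin $\neq$ rat\\ in EXPSPACE};
\draw (all)--(str) (all)--(fg) (all)--(flat);
\end{tikzpicture}
\caption{Fragments of time-bounded CSL. The labels gen, fin and rat stand for
general, finite and rational satisfiability.}\label{fig}
\end{figure}

\subsection{Satisfiability over rational chains}

Let $\phi^{>}$ be obtained from $\phi$ by replacing every comparison $\ge q$ with
$0<q<1$ by $>q$.

\begin{theorem}\label{thm:rat}
A time-bounded formula $\phi$ has a rational model if and only if $\phi^{>}$ has a
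finite model.
\end{theorem}

The reason is that a rational chain never meets a proper threshold exactly.

\begin{lemma}\label{lem:trans}
In a rational chain, and for finite $t$, each of the probabilities
$\pr_s(\phi\U{t}\psi)$ and $\pr_s(\phi\W{t}\psi)$ is $0$, $1$ or transcendental.
\end{lemma}

\begin{sketch}
The probability of succeeding too late is positive, and it is a combination of
exponentials of nonzero algebraic numbers. The Lindemann--Weierstrass theorem
applies.
\end{sketch}

Model checking of rational chains is decidable \cite{ASSB,BHHK}. Indeed, finite
bounds are handled by Lemma~\ref{lem:trans}, a graph test for the values $0$ and
$1$, and numerical approximation, and infinite bounds by linear equations. Thus
rational satisfiability is in $\Sigma^0_1$.

\begin{example}\label{ex:rat}
The formula $\Pq{\ge1/2}(\F{1}a)\land\Pq{\ge1/2}(\G{1}\neg a)$ holds in a state
labelled $\emptyset$ that moves with rate $\ln2$ to a state labelled $\{a\}$. By
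Lemma~\ref{lem:trans} it has no rational model.
\end{example}

\subsection{Satisfiability for strict formulae}\label{ss:strict}

\begin{definition}
\emph{Strict} formulae are given by the grammar
\[
\Phi::=\alpha\mid\Phi\land\Phi\mid\Phi\lor\Phi\mid\Pq{>q}(\Phi\U{t}\Phi).
\]
\end{definition}

\begin{theorem}\label{thm:strict}
For strict formulae, general, finite and rational satisfiability coincide and are
$\Sigma^0_1$-complete. Hardness holds for formulae of depth two in which all
thresholds lie in $(0,1)$, all time bounds are $1$, and only one invariant is not
propositional. It also holds with all time bounds $\infty$, i.e.\ for PCTL.
\end{theorem}

The upper bound comes from the following stability property.

\begin{lemma}\label{lem:open}
Let $\phi$ be strict and $s\models\phi$. Then there are a finite set $Z\ni s$ of
states and $\delta>0$ such that $s\models\phi$ in every CTMC that contains $Z$, has
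the same labels on $Z$, and changes $P(u,v)$ and $E(u)$ by less than $\delta$ for
all $u,v\in Z$.
\end{lemma}

For hardness we use a theorem of Condon and Lipton \cite{CL}, in the form given in
\cite[Theorem~1]{Rote}. An \emph{automaton} $\mathcal A$ consists of stochastic
$n\times n$ matrices $M_a$, $a\in\Sigma$, with entries in $\{0,\frac12,1\}$, and a
vector $f\in\{0,1\}^n$. For a word $w=a_0\cdots a_{\ell-1}$ put
$M_w:=M_{a_0}\cdots M_{a_{\ell-1}}$ and $\mathcal A(w):=(M_wf)_1$. The halting
problem for two-counter machines reduces to the question whether
$\mathcal A(w)>\frac12$ for some $w$. Replacing $f$ by $\one-f$, we see that
\begin{equation}\label{eq:pfa}
\text{is there a word $w$ with }\mathcal A(w)<\tfrac12\,?
\end{equation}
is a $\Sigma^0_1$-hard problem. Fix $\mathcal A$, and choose indices
$\sigma_a(i,1),\sigma_a(i,2)$ such that
$(M_az)_i=\frac12(z_{\sigma_a(i,1)}+z_{\sigma_a(i,2)})$ for all vectors $z$. Put
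$\theta:=1/(30n)$.

Intuitively, every state stores a vector, and the formula requires it to dominate
the image under some $M_a$ of the vectors of its successors. Since $M_a$ is
nonnegative, an error can only push the first coordinate at the initial state
upwards. Since $M_a$ is linear, branching can only average over words. Neither
helps to get below the threshold.

\paragraph{Colours.}
We partition the valuations of sufficiently many propositions into the following
nonempty classes, called \emph{colours}, and identify a set of colours with a
propositional formula.
\begin{itemize}
\item Four \emph{modes} $m_0,\dots,m_3$, with successors $m_0^+=m_1$, $m_1^+=m_2$,
$m_2^+=m_3$ and $m_3^+=m_1$.
\item The \emph{terminal} colours $\nm{sink}$ and $c^m_i,u^m_{ik},v^m_{ik},y^m_i$,
for all modes $m$, all $i\le n$ and $k\in\{1,2\}$.
\item A colour $\nm{wait}$, which is only needed in Section~\ref{ss:fg}.
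\end{itemize}
For a state $s$ of mode $m$ and a set $B$ of colours, define
\[
d_s(B):=\pr_s(m\UU B),\qquad h_s(B):=\pr_s(\{m,m^+\}\UU B),\qquad
r_i(s):=d_s(c^m_i).
\]
The vector stored in $s$ is $r(s)$. For $s'$ of mode $m^+$, let $p(s,s')$ be the
probability that $s'$ is the first state outside $m$ on a run from $s$. For other
$s'$, let $p(s,s')=0$. The Markov property gives:
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item On sets of terminal colours, $d_s$ and $h_s$ are additive and $d_s\le h_s$.
\item $\sum_{s'}p(s,s')=d_s(m^+)$, and $h_s(c)\ge\sum_{s'}p(s,s')\,d_{s'}(c)$ for
every terminal colour $c$.
\end{enumerate}

\paragraph{The formula.}
A \emph{step} with letter $a$ at a state $s$ of mode $m$ consists of the following
constraints, for all $i$ and $k$:
\begin{align}
\tfrac12<d_s(m^+)&<\tfrac34, \tag{S0}\\
h_s(\{c^{m^+}_{\sigma_a(i,k)},u^m_{ik}\})&<2\theta, \tag{S1}\\
d_s(\{c^m_i,v^m_{ik}\})&>\tfrac94\theta, \tag{S2}\\
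d_s(\{u^m_{i1},u^m_{i2},y^m_i\})&>6\theta, \tag{S3}\\
d_s(\{v^m_{i1},v^m_{i2},y^m_i\})&<6\theta. \tag{S4}
\end{align}
A \emph{stop} consists of the constraints $d_s(c^m_i)>\theta$ for all $i$ with
$f_i=1$.

Each constraint compares some $\pr_s(A\UU B)$ with a constant $q$, where $A$ and
$B$ are disjoint. We translate
\[
\begin{array}{lcl}
\pr_s(A\UU B)>q&\text{ into }&\Pq{>q}(A\U{1}B),\\
\pr_s(A\UU B)<q&\text{ into }&\Pq{>1-q}\bigl(A\U{1}(\neg A\land\neg B)\bigr).
\end{array}
\]
In both cases the formula implies the constraint. Let $\nm{Ok}_m$ be the
translation of ``a stop, or a step with some letter''. Let $\nm{Goal}$ consist of
all colours other than the modes and $c^{m_0}_1$. We define
\[
\nm{Inv}:=\bigvee_m(m\land\nm{Ok}_m),\qquad
\Phi_{\mathcal A}:=m_0\land\Pq{>1-\theta/2}(\nm{Inv}\U{1}\nm{Goal}).
\]

The auxiliary colours $u,v,y$ turn comparisons with constants into a linear
inequality between stored vectors.

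\begin{lemma}\label{lem:step}
If \textup{(P1), (P2)} and \textup{(S0)--(S4)} hold at $s$ for the letter $a$, then
\begin{equation}\label{eq:step}
\tfrac12\le\sum_{s'}p(s,s')\le\tfrac34\quad\text{and}\quad
r(s)\ge\sum_{s'}p(s,s')\,M_a\,r(s')+\tfrac\theta4\one.
\end{equation}
\end{lemma}

The formula $\Phi_{\mathcal A}$ cannot exclude states that violate $\nm{Inv}$. The
next lemma shows that whatever such states gain is at most the probability $b$ of
meeting them.

\begin{lemma}\label{lem:pot}
Suppose that $\mathcal A(w)\ge\frac12$ for all $w$. Let $X$ be a countable set, $p$
a substochastic matrix on $X$, and let $r:X\to[0,1]^n$ and $b:X\to[0,1]$ satisfy
$b(s)\ge\sum_{s'}p(s,s')b(s')$. Suppose that every $s\in X$ satisfies $b(s)=1$, or
$r(s)\ge\theta f$, or \eqref{eq:step} for some $a$. Then
$r_1(s)+b(s)\ge\theta/2$ for all $s\in X$.
\end{lemma}

\begin{sketch}
The function $b(s)+\inf_w(M_wr(s))_1-\theta/2$ is nonnegative in the first two
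cases. In the third it dominates its own $p$-weighted sum. As the weights add up to
at most $\frac34$, its infimum cannot be negative.
\end{sketch}

Conversely, a suitable word yields a chain in which every constraint has slack.

\begin{lemma}\label{lem:word}
Let $w=a_0\cdots a_{\ell-1}$ satisfy $\mathcal A(w)<\frac12$. Then there is a
rational jump matrix on states $s_0,\dots,s_\ell$ and one absorbing state of each
terminal colour, with the following properties.
\begin{enumerate}
\item The state $s_0$ has mode $m_0$, and $r_1(s_0)<\theta/2$.
\item If $s_j$ has mode $m$, then it moves only to $s_{j+1}$, which has mode $m^+$,
to $\nm{sink}$, and to terminal colours with superscript $m$.
\item For $j<\ell$ the state $s_j$ satisfies a step with letter $a_j$, and $s_\ell$
satisfies a stop.
\end{enumerate}
\end{lemma}

\begin{sketch}
Store in $s_j$ approximately
$\frac\theta2\one+\theta2^{j-\ell}(M_{a_j\cdots a_{\ell-1}}f-\frac12\one)$, and
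solve (S1)--(S4) for the probabilities of the auxiliary colours.
\end{sketch}

If \eqref{eq:pfa} has a positive answer, this chain with large exit rates is a
rational model of $\Phi_{\mathcal A}$. If not, Lemmas~\ref{lem:step} and
\ref{lem:pot} exclude every model. This gives Theorem~\ref{thm:strict} and, by
negating $\Phi_{\mathcal A}$, the following consequence.

\begin{corollary}
Over any class of CTMCs that contains the rational ones, the valid time-bounded
formulae are not recursively enumerable.
\end{corollary}

\subsection{Satisfiability for $\mathbf F,\mathbf G$}\label{ss:fg}

We now restrict the path operators to $\F{t}$ and $\G{t}$ with finite $t$. Put
$\Box\phi:=\Pq{\ge1}(\G{1}\phi)$. Every finite path is traversed within one time
unit with positive probability, so $\Box\phi$ says that $\phi$ holds in all
reachable states.

\begin{theorem}\label{thm:fg}
General, finite and rational satisfiability are $\Sigma^0_1$-hard for formulae of
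depth two whose only path operators are $\F{1}$, $\G{1}$ and $\G{2}$, and in which
only one invariant is not propositional.
\end{theorem}

The previous reduction used until to hide the later occurrences of a colour. Here
we hide them behind the time bound. We keep the colours and the constraints, and
redefine
\[
d_s(B):=\pr_s(\F{1}B),\qquad h_s(B):=\pr_s(\F{2}B).
\]
Each constraint is now a formula, since $\pr_s(\F{t}B)<q$ is equivalent to
$s\models\Pq{>1-q}(\G{t}\neg B)$. Let $\nm{Ok}'_m$ say ``a stop, or a step with some
letter'' in this reading, and put
\[
\Psi_{\mathcal A}:=m_0\land\Pq{>1-\theta/2}(\G{1}\neg c^{m_0}_1)\land
\Box\Bigl(\bigwedge_m(\neg m\lor\nm{Ok}'_m)\land
\bigwedge_{c\text{ terminal}}(\neg c\lor\Box c)\Bigr).
\]

\begin{sketch}
Terminal colours are never left, so (P1) and (P2) hold again and
Lemma~\ref{lem:pot} applies with $b=0$. For the converse, we delay each move from
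$s_j$ to $s_{j+1}$ by about $0.9$ time units.
\end{sketch}

\subsection{Satisfiability for flat formulae}\label{ss:flat}

\begin{definition}
\emph{Flat} formulae are given by the grammar
\[
\Phi::=\alpha\mid\Phi\land\Phi\mid\Phi\lor\Phi\mid
\Pq{\rhd q}(\alpha\U{t}\Phi)\mid\Pq{\rhd q}(\alpha\W{t}\Phi).
\]
\end{definition}

The fragment contains the example from the introduction and all formulae of depth
one, including those with upper bounds and equalities.

\begin{theorem}\label{thm:flat}
Every satisfiable flat formula has a finite model. General and finite
satisfiability of flat formulae are in \textup{EXPSPACE}, and so is rational
satisfiability of time-bounded flat formulae.
\end{theorem}

The idea is that each subformula is needed at only one position of a run. We keep
these positions and replace the stretches between them by random delays. We then
show that the delays can be described by finitely many real parameters.

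Fix a flat formula $\phi$. Let $O$ be the set of occurrences of $\mathbf P$ in it,
and $k:=|O|$. An occurrence $o$ has an invariant $\alpha_o$, a goal $\gamma_o$, a
bound $t_o$ and a constraint $\rhd_oq_o$. For $\psi=\phi$ or $\psi=\gamma_o$, let
$\nm{top}(\psi)$ be the set of outermost occurrences in $\psi$. These sets partition
$O$. A valuation and a set $N\subseteq O$ \emph{justify} $\psi$ if $\psi$ evaluates
to true when the members of $\nm{top}(\psi)\cap N$ are taken to be true and the other
members of $\nm{top}(\psi)$ false.

Consider a countable rooted tree of finite height with the following data. Every
edge $e$ has a probability $p_e>0$ and a \emph{delay law} $\mu_e$ on $(0,\infty)$.
The probabilities leaving an inner node add up to $1$. Every node $v$ has a valuation
$L(v)$ and sets $\nm{New}(v),\nm{Won}(v)\subseteq O$. From the root downwards, define
\begin{align*}
\nm{Act}(v)&:=\nm{New}(v)\cup\nm{Pend}(\text{parent of }v),\\
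\nm{Pend}(v)&:=\{o\in\nm{Act}(v)\setminus\nm{Won}(v)\mid L(v)\models\alpha_o\},\\
\nm{Lost}(v)&:=\{o\in\nm{Act}(v)\setminus\nm{Won}(v)\mid L(v)\not\models\alpha_o\},
\end{align*}
where $\nm{Act}=\nm{New}$ at the root. A random walk down the tree takes the edge $e$
with probability $p_e$ and spends on it an independent time with law $\mu_e$. Let
$\pi(v,v',t)$ be the probability that the walk from $v$ reaches $v'$ within time $t$,
with $\pi(v,v,t)=1$. For $o\in\nm{New}(v)$, put
\[
\nm{val}(v,o):=\begin{cases}
\sum_{v':\,o\in\nm{Won}(v')}\pi(v,v',t_o)&\text{if $o$ uses }\mathbf U,\\[2pt]
1-\sum_{v':\,o\in\nm{Lost}(v')}\pi(v,v',t_o)&\text{if $o$ uses }\mathbf W.
\end{cases}
\]

\begin{definition}
Such a tree is a \emph{certificate} if:
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=*]
\item $\nm{Won}(v)\subseteq\nm{Act}(v)$ for all $v$, and the sets $\nm{New}(v)$ are
pairwise disjoint along every branch;
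\item $L(v)$ and $\nm{New}(v)$ justify $\gamma_o$ for every $o\in\nm{Won}(v)$, and they
justify $\phi$ if $v$ is the root;
\item $\nm{val}(v,o)\rhd_oq_o$ for all $v$ and all $o\in\nm{New}(v)$.
\end{enumerate}
\end{definition}

Fix an integer $T\ge1$ greater than all finite time bounds in $\phi$. A law is
\emph{rich} if it gives positive mass to every nonempty open subinterval of $(0,T)$.
It is \emph{simple} if it is a mixture of the uniform law on $(0,T)$, with positive
weight, and at most $k+1$ point masses. Simple laws and finite mixtures of Erlang laws
are rich.

\begin{lemma}\label{lem:collapse}
If $\phi$ is satisfiable, then it has a certificate with rich delay laws, height at
most $k$, and at most $k+1$ children per node.
\end{lemma}

\begin{sketch}
Unfold a model and keep the first states at which a pending occurrence is won or
lost, as in \cite{KR}. Then prune the children by Carath\'eodory's theorem, as in
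\cite{BFKK}.
\end{sketch}

Approximating the delays would not be enough, because a flat formula can demand an
exact probability. The following lemma replaces them without any error.

\begin{lemma}\label{lem:delay}
In a finite certificate, any rich delay law can be replaced by a simple law without
changing any value $\nm{val}(v,o)$. It can likewise be replaced by a finite mixture of
Erlang laws.
\end{lemma}

\begin{sketch}
As one law varies, the affected values range over a convex set in dimension at most
$k$. Rich laws give points of its relative interior, and each of the two families
covers that relative interior.
\end{sketch}

\begin{lemma}\label{lem:realize}
If $\phi$ has a finite certificate whose delay laws are finite mixtures of Erlang
laws, then $\phi$ has a finite model.
\end{lemma}

Thus $\phi$ is satisfiable exactly when it has a certificate of exponential size with
simple laws. This can be expressed in the existential theory of the reals, which
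yields Theorem~\ref{thm:flat}.

\section{Discussion, Conclusion, and Future Work}

Time bounds do not make CSL satisfiability decidable. The boundary lies in the
position at which probabilistic operators are nested:
\begin{enumerate}[label=(\alph*)]
\item nesting in goals, of both $\mathbf U$ and $\mathbf W$, leaves the problem
decidable;
\item nesting in a single invariant of $\mathbf U$ makes it undecidable;
\item so does nesting in a single invariant of $\mathbf W$, even of $\mathbf G$.
\end{enumerate}
A goal is needed once per run. An invariant is needed at arbitrarily many positions,
which is enough to iterate a linear map.

The undecidability results apply to every extension of our syntax, in particular to
general intervals, the next-operator and the steady-state operator. Three questions
remain open here:
\begin{itemize}
\item the exact complexity of the flat fragment;
\item its decidability with intervals that do not start at $0$;
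\item the exact degree of general satisfiability for time-bounded formulae. We prove
$\Sigma^0_1$-hardness, whereas unbounded PCTL is $\Sigma^1_1$-hard \cite{ChK25}.
\end{itemize}

\appendix
\section{Full Proofs}\label{app}

\subsection{Satisfiability over rational chains}

\begin{fullproof}{Lemma~\ref{lem:trans}}
By duality it suffices to treat $\mathbf U$. Let $Z$ be the set of states $u$ with
$u\models\phi$, $u\not\models\psi$ and $x_u:=\pr_u(\phi\UU\psi)>0$. For $s\notin Z$ the
probability is $0$ or $1$, so let $s\in Z$.

Let $Q$ be the matrix on $Z$ with $Q(u,v)=E(u)P(u,v)$ for $u\ne v$ and
$Q(u,u)=E(u)(P(u,u)-1)$. The set $Z$ is left almost surely. Hence $Q$ is nonsingular
and the vector $x$ is rational. A run satisfies $\phi\UU\psi$ but not $\phi\U{t}\psi$
exactly when it stays in $Z$ up to time $t$ and succeeds afterwards. Therefore
\[
\pr_s(\phi\U{t}\psi)=x_s-y,\qquad\text{where } y:=(e^{tQ}x)_s>0 .
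\]
By the Jordan form, $y=\sum_\lambda c_\lambda e^{t\lambda}$, where $\lambda$ ranges over
the distinct eigenvalues of $Q$ and the $c_\lambda$ are algebraic. The
Lindemann--Weierstrass theorem \cite[Theorem~1.4]{Baker} states that exponentials of
distinct algebraic numbers are linearly independent over the algebraic numbers. We
apply it to $0$ and the nonzero numbers $t\lambda$. If $y$ were algebraic, it would give
$y=0$, a contradiction.
\end{fullproof}

\begin{fullproof}{Theorem~\ref{thm:rat}}
By Lemma~\ref{lem:trans} and induction, $\phi$ and $\phi^>$ hold in the same states of a
rational chain. This gives one direction.

Conversely, take a finite model of $\phi^>$. For each path operator in $\phi^>$, freeze
the sets of states that satisfy its two arguments. With these sets fixed, its probability
is continuous in $(P,E)$. Whether that probability equals $1$ depends only on which
entries of $P$ are positive: for $\mathbf U$ the current state must satisfy the goal, and
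for $\mathbf W$ there must be no violating finite path.

Choose rational $(P',E')$ with the same positive entries, so close to $(P,E)$ that the
finitely many true strict inequalities stay true. The comparisons $\ge0$ and $\ge1$ are
unaffected. By induction and monotonicity, every subformula of $\phi^>$ stays true
wherever it was true. Finally, $\phi^>$ implies $\phi$.
\end{fullproof}

\subsection{Satisfiability for strict formulae}

\begin{fullproof}{Lemma~\ref{lem:open}}
We use induction on $\phi$. The propositional and Boolean cases are immediate. Let
$s\models\Pq{>q}(\psi_1\U{t}\psi_2)$.

Consider the finite paths from $s$ that end at their first $\psi_2$-state and satisfy
$\psi_1$ before it. None is a prefix of another, so the events of following one of them
within time $t$ are disjoint in any chain. Their probabilities add up to more than $q$,
and so do those of finitely many of them. This finite sum is a continuous function of the
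jump probabilities and exit rates on the chosen paths.

Let $Z$ consist of the states on these paths and the sets that the induction hypothesis
provides for them. Take $\delta$ below the finitely many inductive tolerances, and so small
that the sum stays above $q$.
\end{fullproof}

\begin{fullproof}{Lemma~\ref{lem:step}}
The first claim follows from (S0) and (P2). Put $z_j:=h_s(c^{m^+}_j)$. By (P1), the
constraints (S1) and (S2) give
\[
z_{\sigma_a(i,k)}+d_s(u^m_{ik})<2\theta,\qquad r_i(s)+d_s(v^m_{ik})>\tfrac94\theta .
\]
Hence $r_i(s)-z_{\sigma_a(i,k)}>\frac\theta4+d_s(u^m_{ik})-d_s(v^m_{ik})$. Subtracting (S4)
from (S3) gives $\sum_k\bigl(d_s(u^m_{ik})-d_s(v^m_{ik})\bigr)>0$. Averaging over $k$, we
obtain $r(s)\ge M_az+\frac\theta4\one$. By (P2) we have $z\ge\sum_{s'}p(s,s')r(s')$, and
$M_a$ is nonnegative.
\end{fullproof}

\begin{fullproof}{Lemma~\ref{lem:pot}}
Put
\[
e(s):=r(s)-\tfrac\theta2\one,\qquad g(s):=\inf_w\,(M_we(s))_1,\qquad H:=g+b.
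\]
Since $M_w$ is stochastic, $g\ge-\theta/2$. We consider the three cases.
\begin{enumerate}[label=\Roman*]
\item $b(s)=1$. Then $H(s)\ge1-\theta/2\ge0$.
\item $r(s)\ge\theta f$. Then $g(s)\ge\theta\inf_w(\mathcal A(w)-\frac12)\ge0$, so
$H(s)\ge0$.
\item \eqref{eq:step} holds for $a$. Using $M_a\one=\one$ and
$\sum_{s'}p(s,s')\ge\frac12$, we get
\begin{align*}
e(s)&\ge\sum_{s'}p(s,s')M_ae(s')
 +\Bigl(\tfrac\theta2\sum_{s'}p(s,s')-\tfrac\theta4\Bigr)\one\\
&\ge\sum_{s'}p(s,s')M_ae(s').
\end{align*}
Multiplying by $M_w$ and using $M_wM_a=M_{wa}$ gives $g(s)\ge\sum_{s'}p(s,s')g(s')$. Hence
$H(s)\ge\sum_{s'}p(s,s')H(s')$.
\end{enumerate}
Let $\eta:=\inf H$, which is finite. If $\eta<0$, then in all three cases
$H(s)\ge\frac34\eta$, which contradicts the definition of $\eta$. So $H\ge0$. The empty word
gives $r_1(s)-\theta/2\ge g(s)\ge-b(s)$.
\end{fullproof}

\begin{fullproof}{Lemma~\ref{lem:word}}
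Let $\varepsilon>0$ be a small rational. Define vectors backwards by
\[
r^\ell:=\theta f+\varepsilon\one,\qquad z^j:=(\tfrac12+\varepsilon)\,r^{j+1},\qquad
r^j:=M_{a_j}z^j+(\tfrac\theta4+3\varepsilon)\one .
\]
A state $s_j$ of mode $m$ moves to $c^m_i$ with probability $r^j_i$. If $j<\ell$, it also
moves to $s_{j+1}$ with probability $\frac12+\varepsilon$, and to $u^m_{ik}$, $v^m_{ik}$ and
$y^m_i$ with the respective probabilities
\begin{gather*}
U_{ik}:=2\theta-z^j_{\sigma_{a_j}(i,k)}-\varepsilon,\qquad
V_{ik}:=\tfrac94\theta-r^j_i+\varepsilon,\\
Y_i:=6\theta-\tfrac12\sum_k(U_{ik}+V_{ik}).
\end{gather*}
The remaining probability goes to $\nm{sink}$. By the definition of $r^j$,
\begin{equation}\label{eq:uv}
\sum_k(U_{ik}-V_{ik})
=2\bigl(r^j_i-(M_{a_j}z^j)_i-\tfrac\theta4-2\varepsilon\bigr)=2\varepsilon .
\end{equation}

We first check that these numbers form distributions. For $\varepsilon=0$ we have
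$r^\ell\in[0,\theta]^n$, and $r^j\in[\frac\theta4,\frac{3\theta}4]^n$ for $j<\ell$. Hence
$U_{ik},V_{ik}\in[\frac32\theta,2\theta]$ and $Y_i\in[2\theta,3\theta]$. The colours with
index $i$ receive in total $r^j_i+6\theta+\sum_kU_{ik}\le11\theta$, and $11n\theta<\frac12$.
By continuity, all the probabilities are admissible for small $\varepsilon>0$.

For $\varepsilon=0$ the recursion reads
$r^j-\frac\theta2\one=\frac12M_{a_j}(r^{j+1}-\frac\theta2\one)$. Therefore
\[
r^0_1-\tfrac\theta2=\theta2^{-\ell}\bigl(\mathcal A(w)-\tfrac12\bigr)<0,
\]
and this inequality persists for small $\varepsilon>0$.

It remains to check the constraints. Clearly $r(s_j)=r^j$, the state $s_\ell$ satisfies a
stop, and (S0) holds for $j<\ell$. Any three consecutive states $s_j$ have different modes,
so $h_{s_j}(c^{m^+}_i)=z^j_i$ and $h_{s_j}(u^m_{ik})=U_{ik}$. The left-hand sides of (S1) and
(S2) are thus $2\theta-\varepsilon$ and $\frac94\theta+\varepsilon$. By \eqref{eq:uv}, those of
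(S3) and (S4) are $6\theta+\varepsilon$ and $6\theta-\varepsilon$.
\end{fullproof}

\begin{fullproof}{Theorem~\ref{thm:strict}}
Given a model of a strict formula, take $Z$ and $\delta$ from Lemma~\ref{lem:open}. Replace the
exit rates on $Z$ by nearby positive rationals, round the jump probabilities within $Z$ down to
nearby rationals, and send the remaining probability to a new absorbing state. The result is a
rational model. So the three problems coincide and are in $\Sigma^0_1$. For hardness we show
that $\Phi_{\mathcal A}$ is satisfiable if and only if \eqref{eq:pfa} has a positive answer.

Suppose that $\mathcal A(w)<\frac12$. Take the chain of Lemma~\ref{lem:word} and give all states
the same integer exit rate $\Lambda$. Every run is absorbed within $\ell+1$ jumps. Hence, for
disjoint sets of colours $A,B$ with $A$ consisting of modes,
\[
\pr_s\bigl(A\UU(\neg A\land\neg B)\bigr)=1-\pr_s(A\UU B).
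\]
Moreover, the time-bounded probabilities tend to the unbounded ones as $\Lambda\to\infty$. All
constraints are strict, so for large $\Lambda$ every $s_j$ satisfies $\nm{Inv}$. Only $s_0$ moves
to $c^{m_0}_1$. Consequently $\pr_{s_0}(\nm{Inv}\U{1}\nm{Goal})$ tends to
$1-r_1(s_0)>1-\theta/2$, and we have a model for large $\Lambda$.

Now suppose that $\mathcal A(w)\ge\frac12$ for all $w$, and that $s_0\models\Phi_{\mathcal A}$ in
some CTMC. As $s_0$ does not satisfy $\nm{Goal}$, it satisfies $\nm{Inv}$. Let $X$ consist of
$s_0$ and all states of modes $m_1,m_2,m_3$. Put
\begin{align*}
b(s)&:=1-\pr_s(\nm{Inv}\UU\nm{Goal})\quad\text{for }s\ne s_0,\\
b(s_0)&:=\sum_{s'}p(s_0,s')b(s').
\end{align*}
Note that $p(s,s_0)=0$ for all $s$. Consider a run that stays in one mode until it enters $s'$,
and whose suffix from $s'$ violates $\nm{Inv}\UU\nm{Goal}$. It violates this formula as a whole,
because no mode belongs to $\nm{Goal}$. Thus $b(s)\ge\sum_{s'}p(s,s')b(s')$ on $X$.

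If $s\in X$ violates $\nm{Inv}$, then $b(s)=1$. Otherwise $s$ satisfies a stop, which gives
$r(s)\ge\theta f$, or a step, which gives \eqref{eq:step} by Lemma~\ref{lem:step}.
Lemma~\ref{lem:pot} therefore yields $r_1(s_0)+b(s_0)\ge\theta/2$.

Two disjoint sets of runs from $s_0$ violate $\nm{Inv}\UU\nm{Goal}$. The first consists of those
that leave $m_0$ into $c^{m_0}_1$, and has probability $r_1(s_0)$. The second consists of those
that leave $m_0$ into $m_1$ and violate the formula from there, and has probability $b(s_0)$. So
$\pr_{s_0}(\nm{Inv}\U{1}\nm{Goal})\le1-\theta/2$, a contradiction.

Both directions remain valid if every bound $1$ is replaced by $\infty$.
\end{fullproof}

\subsection{Satisfiability for $\mathbf F,\mathbf G$}

\begin{fullproof}{Theorem~\ref{thm:fg}}
Here $d_s$, $h_s$ and $r_i(s)=d_s(c^m_i)$ have the meaning of Section~\ref{ss:fg}.

Suppose that $\mathcal A(w)\ge\frac12$ for all $w$, and that $s_0\models\Psi_{\mathcal A}$. Let
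$X$ be the set of reachable states whose colour is a mode. For $s\in X$ of mode $m$, let $p(s,s')$
be the probability that $s'$ is the first state of mode $m^+$ on a run from $s$ and is entered by
time $1$.

No reachable path contains two different terminal colours, which gives (P1). A run that enters
$s'$ by time $1$, and sees $c$ within one further time unit, sees $c$ by time $2$. This gives
(P2). Every state of $X$ satisfies a stop or a step. Lemmas~\ref{lem:step} and \ref{lem:pot}, with
$b=0$, give $r_1(s_0)\ge\theta/2$. This contradicts the second conjunct of $\Psi_{\mathcal A}$.

Conversely, let $\mathcal A(w)<\frac12$ and take the chain of Lemma~\ref{lem:word}. Give all its
states an integer exit rate $\Lambda$. Subdivide each transition from $s_j$ to $s_{j+1}$ by a line
of $\Lambda$ states with colour $\nm{wait}$ and exit rate $10\Lambda/9$. The time spent on such a
line has mean $0.9$ and variance $0.81/\Lambda$.

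Start in a state $s_j$ of mode $m$ and let $\Lambda\to\infty$. Given that $s_{j+i}$ is visited,
the times at which it is entered and left converge in probability to $0.9\,i$. Colours with
superscript $m$ are entered only from $s_j$ or from states $s_{j+i}$ with $i\ge3$. The mode $m^+$
occurs only at $s_{j+1}$ or at states $s_{j+i}$ with $i\ge4$, and colours with superscript $m^+$ are
entered only from these states.

Since $0.9<1$ and $2.7>2$, every quantity in a step or a stop converges to its value in
Lemma~\ref{lem:word}. For large $\Lambda$, each $s_j$ therefore satisfies $\nm{Ok}'_m$ for its mode
$m$, and $\pr_{s_0}(\F{1}c^{m_0}_1)<\theta/2$. The terminal states are absorbing. Hence the chain is
a rational model of $\Psi_{\mathcal A}$.
\end{fullproof}

\subsection{Satisfiability for flat formulae}

We use the following consequence of (C1). Suppose that $o\in\nm{New}(v)$, that $v'$ lies in the
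subtree of $v$, and that $o\in\nm{Act}(v')$. Then $o$ is pending at all nodes from $v$ up to, but
excluding, $v'$. In particular, $o$ is won or lost at most once on each branch.

\begin{fullproof}{Lemma~\ref{lem:collapse}}
Take a model. Apart from some extra leaves, the nodes of our tree are finite paths from $s_0$ of
positive probability. The root is the path $s_0$.

Let $v$ be a node with last state $s$, and put $L(v):=L(s)$. Let $\nm{New}(v)$ be the least set with
the following two properties.
\begin{itemize}
\item If $v$ is the root, it contains the members of $\nm{top}(\phi)$ that hold in $s$.
\item If $o\in\nm{Act}(v)$ and $s\models\gamma_o$, it contains the members of $\nm{top}(\gamma_o)$
that hold in $s$.
\end{itemize}
Put $\nm{Won}(v):=\{o\in\nm{Act}(v)\mid s\models\gamma_o\}$.

If $\nm{Pend}(v)=\emptyset$, then $v$ is a leaf. Otherwise its children are the proper extensions of
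$v$ that end at the first state after $v$ satisfying $\gamma_o\lor\neg\alpha_o$ for some
$o\in\nm{Pend}(v)$. The edge to such a child carries the probability of the extension and the law of
its duration. This is a nonempty sum of independent exponential variables, so the law is rich. If the
probabilities add up to less than $1$, we give the rest to an \emph{extra leaf} with label $L(v)$,
with $\nm{New}=\nm{Won}=\emptyset$, and with an exponential delay. Nothing is lost at this leaf.

Condition (C2) holds by construction. Condition (C1) follows by induction from the outermost
occurrences inwards. Members of $\nm{top}(\phi)$ are new only at the root. Members of
$\nm{top}(\gamma_o)$ are new only where $o$ is won, and this happens at most once on a branch if $o$
is new at most once.

Every node other than the root and the extra leaves wins or loses some occurrence. An extra leaf has
an occurrence that is still pending. So the height is at most $k$.

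For (C3), let $o\in\nm{New}(v)$ and let $s$ be the last state of $v$. On a run from $s$, consider the
first state that satisfies $\gamma_o\lor\neg\alpha_o$. The formula $\alpha_o\U{t_o}\gamma_o$ holds
exactly when this state exists, is entered by time $t_o$, and satisfies $\gamma_o$. The formula
$\alpha_o\W{t_o}\gamma_o$ fails exactly when this state exists, is entered by time $t_o$, and violates
$\gamma_o$. The paths ending in such a first state correspond exactly to the nodes in the subtree of
$v$ at which $o$ is won or lost. Hence $\nm{val}(v,o)$ is the probability of the path formula of $o$ in
$s$. As $o$ holds in $s$, (C3) follows.

It remains to bound the branching. We proceed level by level from the root. The probabilities leaving a
node $v$ affect only the values $\nm{val}(u,o)$ with $u$ on the path from the root to $v$. By (C1) there
are at most $k$ of these. Their vector equals $\sum_ep_ex_e$, where $x_e$ is the vector obtained by giving
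the edge $e$ probability $1$. A countable convex combination of points of $[0,1]^k$ lies in their convex
hull. By Carath\'eodory's theorem it is a convex combination of at most $k+1$ of them. We use its
coefficients as the new probabilities and delete the other subtrees. No value at a surviving node changes.
\end{fullproof}

\begin{fullproof}{Lemma~\ref{lem:delay}}
Fix an edge $e$. By (C1), at most $k$ values depend on $\mu_e$. Let $F(\tau)$ be their vector when $\mu_e$
is the point mass at $\tau>0$. By independence, their vector under a law $\mu$ is $\int F\,d\mu$.

Each coordinate of $F$ is a constant plus a finite linear combination of functions
$\tau\mapsto\Pr[D\le t_o-\tau]$, where $D\ge0$ is a sum of other delays. Hence $F$ is bounded,
left-continuous, and constant on $[T,\infty)$. Let $K$ be the convex hull of the range of $F$, and $\ri K$
its relative interior.

We claim that $\int F\,d\mu\in\ri K$ for every rich $\mu$. The integral lies in the closure of $K$. If it is
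not in $\ri K$, then some affine function $\xi$ vanishes at it, is nonnegative on $K$, and is not identically
zero on $K$ \cite[Theorem~11.6]{Rock}. Then $\xi\circ F=0$ holds $\mu$-almost everywhere. But
$\xi(F(\tau))>0$ for some $\tau\le T$. By left-continuity, $\xi\circ F$ is positive on an interval
$(\tau-\delta,\tau)$, which has positive mass. This contradiction proves the claim.

Put $x:=\int F\,d\mu_e$, so $x\in\ri K$. Let $\nu$ be the uniform law on $(0,T)$ and $y:=\int F\,d\nu\in K$.
For small $\varepsilon>0$, the point $(x-\varepsilon y)/(1-\varepsilon)$ lies in $K$. It is therefore a convex
combination of at most $k+1$ points $F(\tau_i)$. Mixing $\nu$, with weight $\varepsilon$, and the
corresponding point masses gives a simple law with integral $x$.

Finally, let $K'$ be the set of integrals of $F$ under finite mixtures of Erlang laws. It is convex, and
$K'\subseteq K$ by the claim. For $0<2\delta<\tau$, an Erlang law with mean $\tau-\delta$ and sufficiently many
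phases has mass at least $1-\delta$ in $(\tau-2\delta,\tau)$. Since $F$ is bounded and left-continuous,
$F(\tau)$ lies in the closure of $K'$. Thus $K'$ and $K$ have the same closure, and hence the same relative
interior \cite[Theorem~6.3]{Rock}. In particular $x\in K'$.
\end{fullproof}

\begin{fullproof}{Lemma~\ref{lem:realize}}
Every node $v$ becomes a state with label $L(v)$, the root is initial, and the leaves are absorbing. All these
states get an exit rate $\Lambda$ greater than the rates of all the Erlang components.

Consider an edge $e$ from $v$ to $v'$, and a component of $\mu_e$ with weight $c$, rate $\lambda$ and $j$
phases. We add a line of $j$ states with exit rate $\lambda$ and label $L(v)$ that leads to $v'$. The state $v$
jumps to the first state of the line with probability $p_ec\,(1-\lambda/\Lambda)$, and to the successor of that
state with probability $p_ec\,\lambda/\Lambda$. The identity of Laplace transforms
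\[
\frac{\Lambda}{\Lambda+z}\Bigl(\frac\lambda\Lambda+
\bigl(1-\frac\lambda\Lambda\bigr)\frac{\lambda}{\lambda+z}\Bigr)
=\frac{\lambda}{\lambda+z}
\]
shows that $v$ and the optional first state together last an exponential time of rate $\lambda$. So the chain
visits the nodes with the same probabilities and delays as the walk on the certificate.

We show that $v\models o$ whenever $o\in\nm{New}(v)$, by induction from the innermost occurrences outwards. By
the induction hypothesis, (C2) and monotonicity, $v'\models\gamma_o$ whenever $o\in\nm{Won}(v')$.
\begin{enumerate}[label=\Roman*]
\item $o$ uses $\mathbf U$. Suppose that a run from $v$ reaches, by time $t_o$, a node $v'$ with
$o\in\nm{Won}(v')$. Every earlier state carries the label of a node at which $o$ is pending, and so satisfies
$\alpha_o$. Hence the run satisfies the path formula. These events are disjoint for different $v'$, so the
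probability is at least $\nm{val}(v,o)$.
\item $o$ uses $\mathbf W$. Suppose that a run from $v$ violates the path formula. Its first state violating
$\alpha_o$ is entered by time $t_o$. This state is a node $v'$, since added states repeat the label of the
preceding node. No state up to and including $v'$ satisfies $\gamma_o$, so $o$ is not won at any of these
nodes. Hence $o\in\nm{Lost}(v')$, and the probability of a violation is at most $1-\nm{val}(v,o)$.
\end{enumerate}
In both cases (C3) gives $v\models o$. By (C2), the root satisfies $\phi$.
\end{fullproof}

\begin{fullproof}{Theorem~\ref{thm:flat}}
Consider the following statements.
\begin{enumerate}[label=(\roman*)]
\item $\phi$ is satisfiable.
\item $\phi$ has a certificate with simple laws, height at most $k$, and at most $k+1$ children per node.
\item $\phi$ has a finite model.
\end{enumerate}
Lemma~\ref{lem:collapse} and Lemma~\ref{lem:delay}, applied to one edge after another, show that (i) implies
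(ii). Simple laws are rich, so Lemmas~\ref{lem:delay} and \ref{lem:realize} show that (ii) implies (iii).
Trivially, (iii) implies (i).

To decide (ii), we guess the tree with its labels and its sets $\nm{New}$ and $\nm{Won}$, and check (C1) and
(C2). These data have exponential size. We introduce real variables for the edge probabilities and for the
weights and atoms of the simple laws, with the obvious constraints.

Choosing one component of the law on each edge expands $\pi(v,v',t)$ into at most $(k+2)^k$ terms. Each term is
a product of probability and weight variables and one further factor. This factor is the probability that a sum
of $j\le k$ independent uniform variables on $(0,T)$ is at most $x$, where $x$ is $t$ minus the sum of the
chosen atoms. It equals $1$ if $t=\infty$. For finite $t$, it is the indicator of $x\ge0$ if $j=0$, and
otherwise
\[
\frac1{j!}\sum_{i=0}^j(-1)^i\binom ji\max(x/T-i,0)^j .
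\]
Each indicator and each maximum can be defined by an auxiliary variable and a case distinction. So (C3) becomes
a sentence of exponential size in the existential theory of the reals. This theory is in PSPACE \cite{Canny},
and nondeterministic exponential space equals EXPSPACE.

If $\phi$ is flat and time-bounded, then so is $\phi^>$. By Theorem~\ref{thm:rat}, running the procedure on
$\phi^>$ decides rational satisfiability of $\phi$.
\end{fullproof}

\end{document}
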